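\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
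\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Qcoh}{\mathbf{Qcoh}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Pst}{\underline{\mathbf{Perf}}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\dgMod}{\mathbf{dgMod}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Semisimple derived Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Hennion, the shifted tangent complex of a derived Artin stack in characteristic zero is a Lie algebra. We classify the stacks for which its Killing form is non-degenerate. They are exactly the stacks étale over one universal derived Artin stack, whose points are given by Kac's list of Lie superalgebras. Besides classifying stacks of semisimple groups and moduli of perfect complexes, this produces exceptional stacks of types $F(4)$ and $G(3)$. On an arbitrary stack, every summand of the tangent complex with non-degenerate Killing form comes from a morphism to the universal stack. The main tool is a rectification theorem for Lie algebras up to homotopy.
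\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Kapranov observed in \cite{Kap} that the Atiyah class is a Lie bracket on the shifted tangent bundle of a complex manifold. This structure is \emph{weak}: the Jacobi identity holds in the homotopy category. In \cite{Hen}, Hennion constructs a homotopy coherent Lie algebra $\ell_X$ with underlying complex $\T_X[-1]$, for every derived Artin stack $X$ locally of finite presentation. Another construction is given in \cite{GR}. One can then ask what the structure theory of Lie algebras says about $X$. This article answers the question in the semisimple case.

The complex $\ell_X$ is perfect, so it has a Killing form
\[
\kappa_X \colon \ell_X\otimes\ell_X\to\Oo_X,\qquad \kappa_X(x,y)=\tr(\ad x\circ\ad y).
\]
Up to a non-zero constant, it is the second component of the Chern character of $\T_X$. We call $X$ \emph{semisimple} if $\kappa_X$ is non-degenerate. By Cartan's criterion, the classifying stack of an algebraic group is semisimple exactly when the Lie algebra of the group is. In general $\ell_X$ has cohomology in several degrees, this cohomology jumps from point to point, and it may carry higher brackets. The classification is nevertheless of the same nature as that of Killing and Cartan.

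\begin{thmintro}\label{main}
Let $k$ be an algebraically closed field of characteristic zero. There is a semisimple derived Artin stack $\Ss$ over $k$ with the following properties. Let $X$ be any derived Artin stack locally of finite presentation over $k$.
\begin{itemize}
\item The stack $X$ is semisimple if and only if it has an étale morphism to $\Ss$. In that case the space of such morphisms is contractible, and $\Hh^i(X,\T_X)=0$ for all $i\in\Z$ (Theorem \ref{final}).
\item The $k$-points of $\Ss$ correspond to the finite dimensional $\Z$-graded Lie algebras $\g$ whose underlying Lie superalgebra is a direct sum of simple Lie algebras and of superalgebras
\[
\fsl(m|n)\quad (m>n\geq1),\qquad \osp(m|2n)\quad (m,n\geq 1,\ m\neq 2n+2),\qquad F(4),\qquad G(3).
\]
The tangent Lie algebra of $\Ss$ at $\g$ is $\g$, with zero differential. The Maurer--Cartan scheme of $\g^{\geq1}$ is a smooth chart at that point (Propositions \ref{points} and \ref{charts}).
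\item Let $\T_X[-1]\simeq\fs\oplus\fr$ be a decomposition of complexes such that $\kappa_X$ is non-degenerate on $\fs$. There is a morphism $X\to\Ss$ whose shifted tangent map is the projection onto $\fs$ (Theorem \ref{summand}).
\end{itemize}
\end{thmintro}

The first two items contain a formality statement: the tangent Lie algebra of a semisimple stack is formal at every point. They also contain an integration statement: every graded Lie algebra of the list comes from an algebraic stack. The third item says that the complement $\fr[1]$ is always the relative tangent complex of an algebraic morphism.

The stack $\Ss$ is the moduli stack of Lie algebras with perfect underlying complex and non-degenerate Killing form. A Lie structure on a complex involves infinitely many homotopies, so it is not clear that $\Ss$ is algebraic. We show that this infinite amount of data is a retract of a finite one. The same argument gives the following.

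\begin{thmintro}\label{mainalg}
Let $\Cc$ be a $k$-linear stable presentably symmetric monoidal $(\infty,1)$-category. A weak Lie structure with non-degenerate Killing form on a dualizable object of $\Cc$ lifts to a homotopy coherent Lie structure. Any two lifts are equivalent.
\end{thmintro}

Let us place these results among earlier work. The part of $\Ss$ where the Lie algebra is a vector bundle is classical: it expresses the rigidity of semisimple Lie algebras, see \cite{NR}. The list of superalgebras is due to Kac \cite{Kac}, see also \cite{SNR}, and we use it without reproving it. The passage from a point of $\Ss$ to a nearby point is the functor of Duflo and Serganova \cite{DS}. Calculus with Lie algebras in a derived category is used by Roberts and Willerton in \cite{RW}. Theorem \ref{mainalg} is a Lie counterpart to the rigidity of separable algebras proved by Ramzi in \cite{Ram}, and $\Ss$ is a Lie counterpart to Toën's stack of derived Azumaya algebras \cite{Toe}. The finiteness argument adapts Lurie's criterion for finite presentation \cite[7.4.3.18]{HAlg}. Finally, $\Ss$ is $2$-shifted symplectic, and it brings together the two basic examples of \cite{PTVV}, namely classifying stacks and the stack of perfect complexes.

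The scope of the article is limited to non-degenerate Killing forms. We do not obtain a Levi decomposition of a general stack, and we do not treat simple superalgebras with zero Killing form, such as $D(2,1;\alpha)$. The results build on \cite{Hen}, and to our knowledge they were not conjectured before.

The first part deals with Lie algebras in a monoidal category and ends with the proof of Theorem \ref{mainalg}. The second part constructs $\Ss$, computes its tangent Lie algebra and proves Theorem \ref{main}.

\paragraph{Conventions.} The field $k$ is algebraically closed of characteristic zero.
\begin{itemize}
\item A \emph{tensor category} is a $k$-linear stable presentably symmetric monoidal $(\infty,1)$-category. Its unit is $\un$. A \emph{tensor functor} is $k$-linear, symmetric monoidal and colimit preserving.
\item Complexes are graded cohomologically and $\pi_i=\Hh^{-i}$. An object of a category with a $t$-structure is $n$-connective if $\pi_i=0$ for $i<n$. A space is $n$-connective if it is $(n-1)$-connected.
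\item Graded Lie algebras obey the Koszul sign rule. Reducing the grading modulo $2$ gives a Lie superalgebra.
\item A \emph{derived Artin stack} is locally of finite presentation over $k$, and is a union of open substacks which are geometric in the sense of \cite{HAG2}. An example is the stack $\Pst$ of perfect complexes, see \cite{TV}.
\item A morphism of such stacks is \emph{étale} if its cotangent complex vanishes. We do not ask it to be representable by algebraic spaces.
\end{itemize}

\section{Semisimple Lie algebras in a tensor category}

Throughout this part $\Cc$ denotes a tensor category, and $\Lie(\Cc)$ the $(\infty,1)$-category of Lie algebras in $\Cc$.

\subsection{Killing form and Whitehead's lemma}

\begin{df}
A \emph{weak Lie algebra} in $\Cc$ is a Lie algebra in the homotopy category of $\Cc$. If $L$ is a dualizable object with a bracket, its \emph{Killing form} is the composite
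\[
\kappa\colon L\otimes L\xrightarrow{\ad\otimes\ad}\End(L)\otimes\End(L)\longrightarrow\End(L)\xrightarrow{\tr}\un.
\]
A Lie algebra, weak or not, is \emph{semisimple} if it is dualizable and $\kappa$ induces an equivalence $L\to L^\vee$.
\end{df}

The Killing form of a weak Lie algebra is symmetric and invariant, by the Jacobi identity and the cyclicity of the trace. If $L$ is semisimple then $\ad\colon L\to\End(L)$ has a retraction. It is the composite of $f\mapsto\tr(f\circ\ad(-))$ with the inverse of $L\to L^\vee$.

Let $L\in\Lie(\Cc)$, let $UL$ be its enveloping algebra and let $I$ be the fibre of the augmentation $UL\to\un$. We write $\Rep(L)$ for the category of left $UL$-modules in $\Cc$. We will use four standard facts; see \cite[Chapter 6]{GR} for the general theory.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The category $\Rep(L)$ is a tensor category. The forgetful functor to $\Cc$ is a conservative tensor functor. It preserves internal Homs, because $UL$ is a Hopf algebra, and therefore detects dualizability.
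\item\label{R2} The adjoint action lifts $L$ to a Lie algebra $L^{\ad}$ in $\Rep(L)$.
\item\label{R3} The action maps lift to morphisms $a_N\colon L^{\ad}\otimes N\to N$ of $\Rep(L)$, natural in $N$, and $a_\un\simeq0$.
\item\label{R4} The space of Lie algebra sections of $L\ltimes N\to L$ is naturally equivalent to $\Map_{\Rep(L)}(I,N)$.
\end{enumerate}

\begin{rmq}
No coherence problem is hidden in these facts. A Lie algebra in $\Cc$ is a $k$-linear symmetric monoidal functor out of the PROP of Lie algebras, which is an ordinary $k$-linear category. By the Poincaré--Birkhoff--Witt theorem, the universal $UL$ is a sum of retracts of tensor powers of $L$. The classical formulas thus hold strictly in the universal case and can be transported to $\Cc$. For instance, $a_N$ is obtained by applying $-\otimes_{UL}N$ to the bimodule map $L^{\ad}\otimes UL\to UL$, $x\otimes u\mapsto xu$. Fact \ref{R4} is checked on free Lie algebras and extended by sifted colimits.
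\end{rmq}

The next lemma is Whitehead's, with its usual proof by the Casimir operator.

\begin{lem}\label{whitehead}
Let $L\in\Lie(\Cc)$ be semisimple and let $M\in\Cc$ carry the trivial action. Every morphism $\un\to L^{\ad}\otimes M$ of $\Rep(L)$ is null.
\end{lem}

\begin{proof}
By \ref{R1} and \ref{R3}, the object $L^{\ad}$ is dualizable and the bracket is a morphism of $\Rep(L)$. So $\kappa$ lifts to $\Rep(L)$, where it is still non-degenerate. Let $t\colon\un\to L^{\ad}\otimes L^{\ad}$ be the inverse copairing. For a representation $N$, let $c_N$ be the composite
\[
N\xrightarrow{t\otimes\id}L^{\ad}\otimes L^{\ad}\otimes N\xrightarrow{\id\otimes a_N}L^{\ad}\otimes N\xrightarrow{a_N}N.
\]
It is natural in $N$, and $c_\un\simeq 0$.

We claim that the endomorphism $c$ of $L$ underlying $c_{L^{\ad}}$ is the identity. Write $t=\sum e_i\otimes e^i$. Then
\begin{align*}
\kappa(cx,y)&=\sum\kappa\big([e_i,[e^i,x]],y\big)=-\sum\kappa\big([x,e^i],[y,e_i]\big)\\
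&=\sum\kappa\big(e^i,[x,[y,e_i]]\big)=\tr(\ad x\circ\ad y)=\kappa(x,y).
\end{align*}
Each step is an identity between morphisms $L\otimes L\to\un$. It uses only the antisymmetry of the bracket, the symmetry and invariance of $\kappa$, and the fact that $(\kappa,t)$ is a duality datum. The computation is therefore valid in the homotopy category of $\Cc$, and the claim follows.

For $N=L^{\ad}\otimes M$, the morphism underlying $c_N$ is $c\otimes\id_M$. Hence $c_N$ is an equivalence. Any $f\colon\un\to N$ satisfies $c_Nf\simeq fc_\un\simeq0$, so $f$ is null.
\end{proof}

For $M\in\Cc$, let $\un\oplus M$ be the trivial square zero extension. We denote by $\Def_L(M)$ the space of Lie algebras over $\un\oplus M$ equipped with an equivalence between their base change to $\un$ and $L$. It is pointed by $L\otimes(\un\oplus M)$.

\begin{prop}\label{deformations}
If $L$ is semisimple, there is an equivalence, natural in $M$,
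\[
\Omega\Def_L(M)\simeq\Map_\Cc(\un,L\otimes M).
\]
\end{prop}

\begin{proof}
An endomorphism of $L\otimes(\un\oplus M)$ which lifts the identity of $L$ is an equivalence. By adjunction, the space of those endomorphisms is the space of sections of $L\ltimes N\to L$, where $N=L^{\ad}\otimes M$. By \ref{R4} we get $\Omega\Def_L(M)\simeq\Map_{\Rep(L)}(I,N)$. Lemma \ref{whitehead}, applied to all shifts of $M$, shows that the mapping spectrum from $\un$ to $N$ vanishes. The cofibre sequence $I\to UL\to\un$ now gives
\[
\Map_{\Rep(L)}(I,N)\simeq\Map_{\Rep(L)}(UL,N)\simeq\Map_\Cc(\un,L\otimes M).\qedhere
\]
\end{proof}

\subsection{The universal semisimple Lie algebra}\label{universal}

On a given perfect complex, the higher brackets of large arity need not live in large degree. Obstruction theory over a given base therefore does not terminate. We will work instead in the universal tensor category with a dualizable object, where the bracket of arity $r$ always has homological degree $r-2$.

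Let $\mathbf{Bord}_1$ be the $(\infty,1)$-category of oriented one dimensional bordisms. We set
\[
\Uu=\operatorname{Fct}(\mathbf{Bord}_1^{\mathrm{op}},\dgMod_k)
\]
with the Day convolution, and we let $V\in\Uu$ be represented by the positive point. By the cobordism hypothesis in dimension one (see \cite{Lur} and \cite{Har}), evaluation at $V$ identifies the space of tensor functors $\Uu\to\Cc$ with the space of dualizable objects of $\Cc$. We write $F_E$ for the functor corresponding to $E$.

We give $\Uu$ the pointwise $t$-structure. Its Postnikov towers converge. The connective objects are generated under colimits by the representable ones $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$, so they contain $\un$ and are stable under tensor products. Mapping out of a representable object is an evaluation. In particular:
\begin{equation}\label{proj}
\pi_i\Map_\Uu(P,M)\cong\pi_0\Map_\Uu(P,\pi_iM)\qquad\text{for $i\geq0$ and $P$ a retract of a representable object.}
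\end{equation}

The operad of Lie algebras is equivalent to the $L_\infty$-operad. The latter is the union of the suboperads $\mathcal L_r$ generated by the operations $l_2,\dots,l_r$. The operad $\mathcal L_2$ is free, and $\mathcal L_r$ is obtained from $\mathcal L_{r-1}$ by attaching the sign representation of $\mathfrak S_r$ in homological degree $r-2$. For a dualizable object $E$ we put
\[
W_r(E)=\Lambda^rE\otimes E^\vee,\qquad W_r=W_r(V).
\]
An $\mathcal L_2$-structure on $E$ is then a morphism $W_2(E)\to\un$. For $r\geq3$, an $\mathcal L_{r-1}$-structure determines an obstruction $W_r(E)[r-3]\to\un$, naturally with respect to tensor functors. An extension to an $\mathcal L_r$-structure is a nullhomotopy of this obstruction. For $r=3$ the obstruction is the Jacobiator. We call an $\mathcal L_r$-structure semisimple if the Killing form of $l_2$ is non-degenerate.

\begin{lem}\label{cells}
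There is a sequence $B_2\to B_3\to\cdots$ of connective commutative algebras in $\Uu$, with colimit $B$, such that:
\begin{enumerate}[label=(\roman*)]
\item Naturally in the pair $(\Cc,E)$, the space of algebra morphisms $F_E(B_r)\to\un$ is the space of semisimple $\mathcal L_r$-structures on $E$. The space of algebra morphisms $F_E(B)\to\un$ is the space of semisimple Lie structures on $E$.
\item Each $B_r$ is obtained from $\un$ by finitely many pushouts of morphisms $\un\to\Sym P$ and $\Sym P\to\un$, with $P$ dualizable.
\item The morphism $\pi_0B_2\to\pi_0B$ is an epimorphism, and $\pi_0B_3\to\pi_0B$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\Sym W_2$ classifies $\mathcal L_2$-structures. To build $B_2$, we adjoin a left inverse and a right inverse to the morphism $V\to V^\vee$ defined by the universal Killing form. For each of the two, we add free generators $V^\vee\otimes V^\vee$, and then we attach a homotopy by a pushout along $\Sym(V\otimes V^\vee)\to\un$. The space of pairs made of a left inverse and a right inverse of a morphism is contractible if the morphism is an equivalence, and empty otherwise. So $B_2$ satisfies (i).

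For $r\geq3$, the obstruction of the universal $\mathcal L_{r-1}$-structure is a morphism $W_r[r-3]\to B_{r-1}$. We set
\[
B_r=B_{r-1}\otimes_{\Sym(W_r[r-3])}\un.
\]
This gives (i) and (ii). The object $B_r$ has an exhaustive increasing filtration with graded pieces $B_{r-1}\otimes\Sym^j(W_r[r-2])$, $j\geq0$. Hence $B_r$ is connective, and the cofibre of $B_{r-1}\to B_r$ is $(r-2)$-connective. This gives (iii).
\end{proof}

In particular, for a commutative algebra $C$ in $\Uu$, the space of algebra morphisms $\Map(B,C)$ is the space of semisimple Lie structures on the $C$-module $V\otimes C$. We now show that $B$ behaves like a smooth algebra.

\begin{prop}\label{smooth}
For any connective commutative algebra $C$ in $\Uu$, homotopy classes of algebra morphisms $B\to C$ correspond bijectively to algebra morphisms $\pi_0B\to\pi_0C$.
\end{prop}

\begin{proof}
Let $\phi\colon B\to C'$ be an algebra morphism and let $M$ be a $C'$-module. Denote by $D_\phi(M)$ the space of lifts of $\phi$ to $C'\oplus M$. We first prove that $D_\phi(M)$ is $n$-connective whenever $M$ is, for $n\geq0$.

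Let $L$ be the Lie algebra in $\Mod_{C'}(\Uu)$ classified by $\phi$. Its underlying module is $V\otimes C'$. A loop in $D_\phi(M)$ is an automorphism of the trivial deformation of $L$, together with a trivialization of the underlying automorphism of modules. By Proposition \ref{deformations} we have a fibre sequence
\[
\Omega D_\phi(M)\longrightarrow\Map_\Uu(V^\vee,M)\longrightarrow\Map_\Uu(V\otimes V^\vee,M).
\]
Since $C'\oplus M\simeq C'\times_{C'\oplus M[1]}C'$, we also have $D_\phi(M)\simeq\Omega D_\phi(M[1])$. By \eqref{proj}, the space $D_\phi(M)$ is thus the fibre of a map between $(n+1)$-connective spaces. It is $n$-connective.

For $n\geq1$, the morphism $\tau_{\leq n}C\to\tau_{\leq n-1}C$ is a square zero extension by $(\pi_nC)[n]$. This holds in any tensor category with a $t$-structure whose connective part contains the unit and is stable under tensor products, see \cite[7.4.1.28]{HAlg}. The fibre of
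\[
\Map(B,\tau_{\leq n}C)\longrightarrow\Map(B,\tau_{\leq n-1}C)
\]
at a point $\phi$ is therefore a space of paths in $D_\phi((\pi_nC)[n+1])$. By the first step, this fibre is $n$-connective. As $C$ is the limit of its Postnikov tower, the map $\Map(B,C)\to\Map(B,\pi_0C)$ has non-empty connected fibres. Its target is the set of algebra morphisms $\pi_0B\to\pi_0C$.
\end{proof}

\begin{cor}\label{retract}
There is an algebra morphism $s\colon B\to B_3$ such that the composite $B\to B_3\to B$ is homotopic to the identity.
\end{cor}

\begin{proof}
Apply Proposition \ref{smooth} with $C=B_3$ to lift the inverse of the isomorphism $\pi_0B_3\to\pi_0B$. Then apply it with $C=B$ to compare the composite with the identity.
\end{proof}

\subsection{Rectification and formality}

\begin{proof}[Proof of Theorem \ref{mainalg}]
Let $E$ be a semisimple weak Lie algebra in $\Cc$. Its bracket factors through the summand $\Lambda^2E$ of $E\otimes E$, and its Jacobiator is null. A choice of nullhomotopy gives an algebra morphism $F_E(B_3)\to\un$. Composing with $F_E(s)$, we get a Lie structure on $E$.

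The canonical morphism $W_2\to B_3$ and the composite $W_2\to B\xrightarrow{s}B_3$ agree on $\pi_0$. By \eqref{proj} they are homotopic. The Lie structure we obtained therefore lifts the given bracket.

Let us now take two Lie structures on $E$ lifting the same semisimple weak structure. Together with a homotopy between their brackets, they define an algebra morphism $F_E(C)\to\un$, where $C=B\otimes_{B_2}B$. The algebra $C$ is connective. The two morphisms $B\to C$ agree on $\pi_0$, because $\pi_0B_2\to\pi_0B$ is an epimorphism. By Proposition \ref{smooth} they are homotopic. This gives a path between the two Lie structures, that is, an equivalence of Lie algebras lifting the identity of $E$.
\end{proof}

\begin{cor}\label{formal}
Taking cohomology gives a bijection between equivalence classes of semisimple Lie algebras in $\dgMod_k$ and isomorphism classes of finite dimensional graded Lie algebras with non-degenerate Killing form. In particular, a semisimple dg-Lie algebra is formal.
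\end{cor}

\begin{proof}
The homotopy category of $\dgMod_k$ is the symmetric monoidal category of graded vector spaces. The statement is then Theorem \ref{mainalg}.
\end{proof}

\section{Semisimple stacks}

We now turn to geometry. A derived Artin stack $X$ is semisimple if $\ell_X$ is a semisimple Lie algebra in $\Qcoh(X)$. A morphism of perfect complexes on $X$ is an equivalence as soon as it is one at every $k$-point, so semisimplicity can be tested at $k$-points.

\subsection{The stack of semisimple Lie algebras}

\begin{df}
Let $\Ss$ be the derived stack which maps a connective commutative dg-algebra $A$ to the space of semisimple Lie algebras in $\dgMod_A$. We denote by $\fu$ the tautological Lie algebra on $\Ss$.
\end{df}

For any derived stack $X$, the map $f\mapsto f^*\fu$ identifies $\Map(X,\Ss)$ with the space of semisimple Lie algebras in $\Qcoh(X)$. This subsection proves the following.

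\begin{thm}\label{algebraic}
The stack $\Ss$ is a derived Artin stack, locally of finite presentation over $k$.
\end{thm}

\begin{lem}\label{retractstack}
Let $T$ be a derived affine scheme and let $Y\to T$ be $n$-geometric and locally of finite presentation. A retract $Z$ of $Y$ over $T$ is locally of finite presentation over $T$ and $m$-geometric, for some $m$ depending only on $n$.
\end{lem}

\begin{proof}
If $n=-1$ then $Y$ is affine, and the claim holds because a retract of a compact algebra is compact. Let $n\geq 0$, and let $i\colon Z\to Y$ and $r\colon Y\to Z$ exhibit the retract. For an affine $T'\to Z\times_TZ$, the pullback to $T'$ of the diagonal of $Z$ is a retract of the pullback of the diagonal of $Y$. By induction, the diagonal of $Z$ is geometric and locally of finite presentation. Its base change $Y\times_ZY\to Y\times_TY$ has the same properties, and hence so does $Y\times_ZY\to T$. Finally,
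\[
Z\simeq Y\times_{Y\times_ZY}Y,
\]
where the two maps are the diagonal and $(\id,ir)$. Indeed, over a point $z$ of $Z$ this fibre product is the contractible space of points of $Y_z$ with a path to $i(z)$. The properties at hand are stable under fibre products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Let $\Ss_3$ be the stack of perfect complexes with a semisimple $\mathcal L_3$-structure. For a perfect complex $P$ on a derived affine scheme, the linear stack $A\mapsto\Map(P\otimes A,A)$ is geometric and locally of finite presentation, see \cite[Section 3]{TV}. By Lemma \ref{cells} (i) and (ii), the morphism $\Ss_3\to\Pst$ is a finite composite of pullbacks of projections and of zero sections of such linear stacks. So $\Ss_3$ is geometric and locally of finite presentation over each open substack of $\Pst$ of bounded amplitude.

By Corollary \ref{retract} and Lemma \ref{cells} (i), the stack $\Ss$ is a retract of $\Ss_3$ over $\Pst$. We conclude with Lemma \ref{retractstack}.
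\end{proof}

\subsection{Tangent Lie algebra of the universal stack}

We need the following results of \cite[Sections 2.2 to 2.5]{Hen}. Here $f\colon X\to Y$ is a morphism of derived Artin stacks.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The shifted tangent map of $f$ lifts to a Lie morphism $df\colon\ell_X\to f^*\ell_Y$, functorially in the object $f$ of the category of stacks under $X$.
\item\label{H2} The forgetful functor $\Rep(\ell_X)\to\Qcoh(X)$ has a monoidal section $\operatorname{Rep}_X$, which sends $\T_X[-1]$ to the adjoint representation. If $\phi_E\colon X\to\Pst$ classifies a perfect complex $E$, then $\phi_E^*\ell_{\Pst}\simeq\gl(E)$, and the action of $\ell_X$ on $\operatorname{Rep}_X(E)$ is the Atiyah class $d\phi_E$.
\item\label{H3} For any Lie algebra $L$ on $X$,
\[
\Map(L,f^*\ell_Y)\simeq\lim_{\Spec A\to X}\ \lim_{L_0\to L_A}\ Y(\mathrm C_AL_0)\times_{Y(A)}\{f_A\}.
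\]
Here $L_0$ ranges over the free Lie algebras over $A$ on finitely many generators of positive degree, and $\mathrm C_AL_0$ is the Chevalley--Eilenberg algebra. The category $\Perf(\mathrm C_AL_0)$ is naturally and monoidally equivalent to the category of representations of $L_0$ which are perfect over $A$. Under this equivalence, base change along $\mathrm C_AL_0\to A$ forgets the action. For $Y=\Pst$, these equivalences define the identification with $\gl(E)$ in \ref{H2}.
\end{enumerate}

\begin{prop}\label{tautological}
There is an equivalence of Lie algebras $\alpha\colon\fu\to\ell_\Ss$ whose composite with $d\phi_\fu\colon\ell_\Ss\to\gl(\fu)$ is the adjoint action. In particular, $\Ss$ is semisimple.
\end{prop}

\begin{proof}
Consider the Lie algebra $\fu^{\ad}$ in $\Rep(\fu)$ given by \ref{R2}. It is semisimple by \ref{R1}. For each $\Spec A\to\Ss$ and each $L_0\to\fu_A$ as in \ref{H3}, it restricts to a semisimple Lie algebra in the category of representations of $L_0$ which are perfect over $A$. It thus defines a point of $\Ss(\mathrm C_AL_0)$ lying over $\fu_A$. These points are all restrictions of the same object, so they define a point of the limit in \ref{H3}, for $f$ the identity of $\Ss$. We get a Lie morphism $\alpha\colon\fu\to\ell_\Ss$. Composing with $d\phi_\fu$ amounts to forgetting the bracket of $\fu^{\ad}$. The composite is therefore the adjoint action.

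Let $x$ be a $k$-point of $\Ss$. Since $\ad$ has a retraction, $\alpha$ induces an injection $\Hh^*(x^*\fu)\to\Hh^*(x^*\ell_\Ss)$. For a connective complex $M$, the definition of the tangent complex and Proposition \ref{deformations} give equivalences
\[
\Map(k,x^*\ell_\Ss\otimes M)\simeq\Omega\Def_{x^*\fu}(M)\simeq\Map(k,x^*\fu\otimes M).
\]
They are natural in $M$, hence $k$-linear on homotopy groups. Taking $M=k[n]$ with $n$ large, we see that $\Hh^*(x^*\fu)$ and $\Hh^*(x^*\ell_\Ss)$ have the same finite dimension. So $\alpha$ is an equivalence at every $k$-point.
\end{proof}

\subsection{Semisimple summands and étale morphisms}

\begin{thm}\label{summand}
Let $X$ be a derived Artin stack and let $\T_X[-1]\simeq\fs\oplus\fr$ be a decomposition in $\Qcoh(X)$ such that $\kappa_X$ is non-degenerate on $\fs$. There are a morphism $f\colon X\to\Ss$ and an equivalence $f^*\T_\Ss[-1]\simeq\fs$ which identifies $df$ with the projection onto $\fs$. In particular $\T_{X/\Ss}\simeq\fr[1]$.
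\end{thm}

\begin{proof}
Because $\operatorname{Rep}_X$ is a functor, every morphism of perfect complexes commutes with Atiyah classes. By \ref{H2}, the bracket of $\ell_X$ is the Atiyah class of $\T_X[-1]$. The projector $e$ onto $\fs$ therefore satisfies
\[
e[x,y]=[x,ey]=[ex,y]
\]
in the homotopy category. So $\ell_X$ is the product of $\fs$ and $\fr$ as a weak Lie algebra, and $\kappa_X$ restricts to the Killing form of $\fs$. Moreover the Atiyah class of $\fs$ is $\ad_\fs\circ p$, where $p\colon\ell_X\to\fs$ is the projection.

By Theorem \ref{mainalg}, the semisimple weak Lie algebra $\fs$ lifts to a Lie algebra in $\Qcoh(X)$. Let $f\colon X\to\Ss$ classify this lift. We identify $f^*\ell_\Ss$ with $f^*\fu\simeq\fs$ by Proposition \ref{tautological}. The composite $\phi_\fu\circ f$ classifies the complex $\fs$, so its tangent map is the Atiyah class of $\fs$. This reads
\[
\ad_\fs\circ df\simeq\ad_\fs\circ p.
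\]
Since $\ad_\fs$ has a retraction, we get $df\simeq p$.
\end{proof}

\begin{thm}\label{final}
A derived Artin stack $X$ is semisimple if and only if it has an étale morphism to $\Ss$. In that case the space of étale morphisms $X\to\Ss$ is contractible, and $\Hh^i(X,\T_X)=0$ for all $i$.
\end{thm}

\begin{proof}
If $f\colon X\to\Ss$ is étale, then $\ell_X\simeq f^*\ell_\Ss\simeq f^*\fu$ as Lie algebras, so $X$ is semisimple. The converse is Theorem \ref{summand} with $\fr=0$.

Assume that $X$ is semisimple. The étale morphisms form a non-empty union $\mathcal E$ of connected components of $\Map(X,\Ss)$. By \ref{H1}, the equivalence $\ell_X\simeq f^*\fu$ is natural in $f\in\mathcal E$. In other words, the inclusion $\mathcal E\to\Map(X,\Ss)$ is homotopic to the constant map with value $\ell_X$. This inclusion is injective on components and on homotopy groups, so $\mathcal E$ is contractible.

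Finally, an element of $\Hh^i(X,\T_X)$ is a morphism $v\colon\Oo_X\to\ell_X[i+1]$. By \ref{H2} it lifts to a morphism $\un\to\ell_X^{\ad}[i+1]$ of $\Rep(\ell_X)$. This lift is null by Lemma \ref{whitehead}, hence so is $v$.
\end{proof}

\begin{rmq}
By \cite[Theorem 2.12]{PTVV}, the stack $\Pst$ has a closed $2$-form of degree $2$ whose underlying pairing is a non-zero multiple of the trace form. Its pullback along the morphism classifying $\ell_X$ is a closed form whose underlying pairing is the same multiple of $\kappa_X$. Every semisimple stack is thus canonically $2$-shifted symplectic.
\end{rmq}

\subsection{Points and charts}

We will use the following theorem, see \cite[Sections 2.3 to 2.5]{Kac}.

\begin{thm}[Kac]\label{kac}
A finite dimensional Lie superalgebra over $k$ has a non-degenerate Killing form if and only if it is a direct sum of simple Lie algebras and of superalgebras $\fsl(m|n)$ with $m>n\geq1$, $\osp(m|2n)$ with $m,n\geq1$ and $m\neq2n+2$, $F(4)$ and $G(3)$. All derivations of such a superalgebra are inner.
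\end{thm}

\begin{prop}\label{points}
The equivalence classes of $k$-points of $\Ss$ correspond bijectively to the isomorphism classes of pairs $(\g,h)$, where
\begin{itemize}
\item $\g$ is a Lie superalgebra as in Theorem \ref{kac}, and
\item $h$ is an even element such that $\ad h$ is diagonalizable, with even integer eigenvalues on $\g_{\bar0}$ and odd integer eigenvalues on $\g_{\bar1}$.
\end{itemize}
The tangent Lie algebra of $\Ss$ at such a point is $\g$, graded by $\ad h$, with zero differential. These are exactly the tangent Lie algebras of semisimple stacks at $k$-points.
\end{prop}

\begin{proof}
By Corollary \ref{formal}, the points are the finite dimensional graded Lie algebras with non-degenerate Killing form. The trace on graded vector spaces is the supertrace, so Theorem \ref{kac} applies to the underlying superalgebra. The grading is given by a derivation. This derivation is $\ad h$ for a unique $h$, because the centre is zero. The last two claims follow from Proposition \ref{tautological} and Theorem \ref{final}.
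\end{proof}

Fix such a graded Lie algebra $\g$. Let
\[
A_\g=\Sym\big((\g^{\geq1})^\vee[-1]\big)
\]
with the Chevalley--Eilenberg differential, and let $U_\g=\Spec A_\g$. The algebra $A_\g$ is connective and of finite presentation. The $k$-points of $U_\g$ are the elements $q\in\g^1$ such that $[q,q]=0$. Let $Q\in\g^{\geq1}\otimes A_\g$ be the universal Maurer--Cartan element.

\begin{prop}\label{charts}
The dg-Lie algebra $(\g\otimes A_\g,\ d+[Q,-])$ defines a smooth morphism $u\colon U_\g\to\Ss$. Its image is the smallest open substack containing the point $\g$. The $k$-points of this image are the graded Lie algebras $\Hh^*(\g,[q,-])$, for $q\in\g^1$ with $[q,q]=0$.
\end{prop}

\begin{proof}
Filtering by the degree in $\g$ shows that the underlying $A_\g$-module is perfect. Its fibre at a point $q$ is $(\g,[q,-])$, whose Killing form is that of $\g$. The Lie algebra is thus semisimple, and $u$ is defined. The image of $q$ is $\Hh^*(\g,[q,-])$ by Corollary \ref{formal}.

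At the origin, the complex $\T_{U_\g}[-1]$ is $\g^{\geq1}$ with zero differential. A tangent vector $x$ deforms the differential of $\g$ by $[x,-]$. So the tangent map of $\phi_\fu\circ u$ sends $x$ to $\ad x$, up to sign. By Proposition \ref{tautological} and the injectivity of $\ad$, the map $du$ at the origin is the inclusion $\g^{\geq1}\subset\g$, up to sign. The relative tangent complex of $u$ at the origin is then $\g^{\leq0}$, which has no cohomology in positive degree. Hence $u$ is smooth near the origin.

The group $k^\times$ acts on $\g$ by Lie automorphisms, with weight $i$ on $\g^i$. For $t\in k^\times$, the induced automorphism of $U_\g$ satisfies $u\circ t\simeq u$. The closure of every orbit contains the origin, so the only stable open subset containing the origin is $U_\g$ itself. This applies to the smooth locus of $u$, and to the preimage of any open substack containing $\g$. Since smooth morphisms are open, the proposition follows.
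\end{proof}

This completes the proof of Theorem \ref{main}. We end with some examples.

\begin{ex}
The Killing form pairs $\g^i$ with $\g^{-i}$. If a semisimple stack is a $1$-stack, its tangent Lie algebras have no cohomology in negative degree, and are therefore concentrated in degree $0$. For such a $\g$ the chart $U_\g$ is a point, and its image is $\mathrm B\Aut(\g)$. A semisimple derived Artin $1$-stack is thus smooth, and étale over a disjoint union of these classifying stacks. All the other points of $\Ss$ are singular and have higher automorphisms.
\end{ex}

\begin{ex}
Let $\Pst_d$ be the stack of perfect complexes of rank $d\neq0$, and let $E$ be the universal complex. Its tangent Lie algebra is $\gl(E)\simeq\fsl(E)\oplus\Oo$. The Killing form on $\fsl(E)$ is $2d$ times the trace form, so it is non-degenerate. Theorem \ref{summand} gives a morphism $\Pst_d\to\Ss$ with relative tangent complex $\Oo[1]$. It sends a complex with even cohomology of dimension $m$ and odd cohomology of dimension $n$ to a point of type $\fsl(m|n)$.
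\end{ex}

\begin{ex}
The even part of $G(3)$ is $\fsl_2\oplus\g_2$ and its odd part is $k^2\otimes k^7$. The even part of $F(4)$ is $\fsl_2\oplus\mathfrak{so}_7$ and its odd part is $k^2\otimes k^8$. Let $h$ be the coroot of $\fsl_2$. The dimensions of $\g^{-2},\dots,\g^2$ are
\[
(1,7,15,7,1)\qquad\text{and}\qquad(1,8,22,8,1).
\]
The chart $U_\g$ is the cone over a smooth quadric, in $\mathbb A^7$ and in $\mathbb A^8$ respectively. The groups $G_2\times\mathbb G_m$ and $\mathrm{Spin}_7\times\mathbb G_m$ act transitively on the non-zero points of these cones. For such a point $q$, the complex $(\g,[q,-])$ therefore has no cohomology in positive degree. By duality it has none in negative degree. Its cohomology is a semisimple Lie algebra, of dimension $3$ or $8$ by the Euler characteristic, hence $\fsl_2$ or $\fsl_3$.

We obtain two rigid $2$-shifted symplectic derived Artin stacks, each with exactly two points. The first is obtained from $\mathrm B\Aut(\fsl_2)$ by adding a closed point of type $G(3)$. The second is obtained from $\mathrm B\Aut(\fsl_3)$ by adding a closed point of type $F(4)$.
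\end{ex}

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{PTVV}

\bibitem[DS]{DS} Michel Duflo and Vera Serganova: On associated variety for Lie superalgebras. 2005, arXiv:math/0509198.

\bibitem[GR]{GR} Dennis Gaitsgory and Nick Rozenblyum: \emph{A study in derived algebraic geometry, Volume II}. Mathematical Surveys and Monographs 221, AMS, 2017.

\bibitem[HAG2]{HAG2} Bertrand Toën and Gabriele Vezzosi: Homotopical algebraic geometry II: geometric stacks and applications. \emph{Memoirs of the AMS}, 193(902), 2008.

\bibitem[HAlg]{HAlg} Jacob Lurie: \emph{Higher algebra}. Version of September 2017.

\bibitem[Har]{Har} Yonatan Harpaz: The cobordism hypothesis in dimension 1. 2012, arXiv:1210.0229.

\bibitem[Hen]{Hen} Benjamin Hennion: Tangent Lie algebra of derived Artin stacks. \emph{J. reine angew. Math.}, 741 pp.1--45, 2018.

\bibitem[Kac]{Kac} Victor Kac: Lie superalgebras. \emph{Advances in Mathematics}, 26 pp.8--96, 1977.

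\bibitem[Kap]{Kap} Mikhail Kapranov: Rozansky--Witten invariants via Atiyah classes. \emph{Compositio Math.}, 115 pp.71--113, 1999.

\bibitem[Lur]{Lur} Jacob Lurie: On the classification of topological field theories. In \emph{Current developments in mathematics 2008}, pp.129--280, 2009.

\bibitem[NR]{NR} Albert Nijenhuis and Roger Richardson: Deformations of Lie algebra structures. \emph{J. Math. Mech.}, 17 pp.89--105, 1967.

\bibitem[PTVV]{PTVV} Tony Pantev, Bertrand Toën, Michel Vaquié and Gabriele Vezzosi: Shifted symplectic structures. \emph{Publ. Math. IHÉS}, 117 pp.271--328, 2013.

\bibitem[Ram]{Ram} Maxime Ramzi: Separability in homotopical algebra. 2023, arXiv:2305.17236.

\bibitem[RW]{RW} Justin Roberts and Simon Willerton: On the Rozansky--Witten weight systems. \emph{Algebr. Geom. Topol.}, 10 pp.1455--1519, 2010.

\bibitem[SNR]{SNR} Manfred Scheunert, Werner Nahm and Vladimir Rittenberg: Classification of all simple graded Lie algebras whose Lie algebra is reductive, I and II. \emph{J. Math. Phys.}, 17 pp.1626--1644, 1976.

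\bibitem[To\"e]{Toe} Bertrand Toën: Derived Azumaya algebras and generators for twisted derived categories. \emph{Invent. Math.}, 189 pp.581--652, 2012.

\bibitem[TV]{TV} Bertrand Toën and Michel Vaquié: Moduli of objects in dg-categories. \emph{Annales scientifiques de l'ENS}, 40 pp.387--444, 2007.

\end{thebibliography}
\end{document}
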